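\documentclass[12pt,leqno,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{note}[theorem]{\sc Note}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\fin}{\hspace*{\fill}$\square$\vspace*{2mm}}

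\begin{document}

\title[Test curves for the local image]{Test curves for the local image of a complex analytic map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a finite criterion for a holomorphic map germ to have a well defined local image, for any source and in any target dimension. For a germ of rank $r\ge2$ one has to test finitely many curves, which come from the $(r-1)$-fold fibred power of the map, and the number $r-1$ is optimal. Local openness is finitely determined when the target is $\bC^2$, but not in higher dimensions. For polynomial maps we obtain asymptotically sharp bounds for the degree of a gap curve and for the rate of openness.
\end{abstract}

\maketitle

\section{Introduction}

Let $F:(X,0)\to(\bC^p,0)$ be a non-constant holomorphic map germ on a reduced analytic germ $(X,0)\subset(\bC^N,0)$, possibly reducible and of mixed dimension. We write $B_\e$ for the open ball of radius $\e$ centred at $0$, and $X_\e:=X\cap B_\e$. The germ $F$ has a \emph{well defined local image} if the set germ $(F(X_\e),0)$ is the same for all small $\e>0$. It is \emph{locally open} if this set germ is always $(\bC^p,0)$. Both properties fail for $(x,y)\mapsto(x,xy)$. Joi\c ta and Tib\u ar \cite{JT1} posed the following problem.

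\medskip
\noindent
{\sc The image problem.} \emph{Characterise the holomorphic map germs which have a well defined local image.}

\medskip

Their main theorem concerns germs $(f,g):(\bC^n,0)\to(\bC^2,0)$. It shows that a well defined image is either $(\bC^2,0)$ or an irreducible curve, and decides what happens except when $Z(f)$ and $Z(g)$ share a component and neither contains the other. For that case they use \emph{gap curves}, i.e. irreducible curve germs $(C,0)$ in the target such that $(F^{-1}(C),0)\subset(F^{-1}(0),0)$. They prove, in all dimensions, that a germ is locally open if and only if it has no gap curve, and deduce a conjecture of Huckleberry \cite{Hu}. This criterion involves all the curves of the target. The lines do not suffice, as shown in \cite[\S3]{JT1}. Later, in \cite{JT2}, they described by an algorithm of point blow-ups the curves which lie in the image when the target is a surface, leaving higher dimensions open.

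\medskip

We solve the image problem in all dimensions by attaching to $F$ finitely many curves which detect the answer. The \emph{rank} of $F$ is the largest of its generic ranks on the irreducible components of $(X,0)$. Take a small representative and an integer $k\ge1$. Let $P_k\subset X^k\times\bP^{p-1}$ be the closure of
\[
\bigl\{(x_1,\dots,x_k,[F(x_1)]) \mid F(x_1)=\dots=F(x_k)\neq0\bigr\},
\]
that is, the blow-up of the reduced $k$-fold fibred power of $F$ along the ideal generated by the components of $F$. Let $T_k$ be the normalisation of $P_k$, with its natural maps $\sigma_k:T_k\to X^k$ and $G_k:T_k\to\bC^p$. The set $G_k^{-1}(0)$ is a hypersurface. Since $\sigma_k$ is proper, only finitely many of its irreducible components meet $\sigma_k^{-1}(0)$, and we denote them by $E_j$, $j\in J$. Finally, let $H_k$ be the closure in $T_k\times X$ of $\{(t,x)\mid G_k(t)=F(x)\ne0\}$.

\begin{definition}\label{d:test}
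For each $j\in J$ choose a general point of $E_j$ and a holomorphic arc in $T_k$ through this point, not contained in $G_k^{-1}(0)$. The image $(C_j,0)\subset(\bC^p,0)$ of this arc by $G_k$ is a \emph{test curve of level $k$}.
\end{definition}

Here ``general'' means outside a proper closed analytic subset of $E_j$. Whether $C_j$ is a gap curve does not depend on the choices (Lemma \ref{l:divisor}).

\begin{theorem}\label{t:main}
Let $F:(X,0)\to(\bC^p,0)$ be a holomorphic map germ of rank $r\ge1$, and let $k\ge\max(1,r-1)$. The following are equivalent:
\begin{itemize}
\item[(a)] $F$ has a well defined local image.
\item[(b)] There is a complex analytic germ $(Y,0)$ such that $(F(X_\e),0)=(Y,0)$ for all small $\e>0$.
\item[(c)] $E_j\times\{0\}\subset H_k$ for all $j\in J$.
\item[(d)] None of the finitely many test curves $C_j$ of level $k$ is a gap curve.
\end{itemize}
In this case $\dim Y=r$, and $Y$ is irreducible if $X$ is irreducible.

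The level $r-1$ is optimal. For every $r\ge3$ there is a polynomial germ $(\bC^r,0)\to(\bC^r,0)$ which satisfies {\rm(c)} and {\rm(d)} for all $k\le r-2$, but not {\rm(a)}.
\end{theorem}

The equivalence of (a) and (b) is a short consequence of a theorem of Kuhlmann \cite{Ku}; our contribution is the criterion (c), (d). Condition (c) needs only a blow-up, a normalisation and a saturation, and the normalisation cannot be omitted (Example \ref{ex:normal}). The analytic closure of the image does not have to be known, nor to have dimension $r$. If $F$ does map into an irreducible germ $(Y,0)$ of dimension $r$, as in Huckleberry's conjecture, then the theorem says that $F:X\to Y$ is open at $0$ if and only if no test curve is a gap curve.

The use of fibred powers is inspired by Kwieci\'nski and Tworzewski \cite{KT}, and by Adamus, Bierstone and Milman \cite{ABM}, who follow Auslander's criterion for flatness. Their criteria detect openness at \emph{every} point of a neighbourhood, which is a condition on the dimension of the fibres. They do not apply here, since a map such as $(xy,xz)$ is open at the origin although its fibre dimension jumps. Openness at a single point was studied through local flattening by Parusi\'nski \cite{Pa}, who proved that it is a constructible condition.

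\medskip

For the target $\bC^2$ no blow-up is needed, and the remaining case of the classification in \cite{JT1} takes an explicit form.

\begin{theorem}\label{t:plane}
Let $F=(f,g):(\bC^n,0)\to(\bC^2,0)$ be non-constant, and let $h=\gcd(f,g)$, with irreducible factors $h_j$. Let $\varphi_j=0$ be an equation of the image by $F$ of an arc transversal to $Z(h_j)$ at a general point.
\begin{itemize}
\item[(i)] The following are equivalent:
\begin{enumerate}
\item $F$ has a well defined local image;
\item near $(0,0)$, the set $Z(h)\times\{0\}$ lies in the closure of $\{(x,x')\mid F(x)=F(x')\ne0\}$;
\item none of the germs $\varphi_j(f,g)$ divides a power of $h$.
\end{enumerate}
The image is then $(\bC^2,0)$ if $F$ has rank $2$, and an irreducible curve if $F$ has rank $1$.
\item[(ii)] If $F$ is locally open, then so is every germ with the same $\ell$-jet as $F$, for some $\ell$. The analogous statement is false for the target $\bC^p$, for every $p\ge3$.
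\end{itemize}
\end{theorem}

Thus for $p\ge3$ no finite jet can in general certify local openness. This contrasts with flatness of maps defined on complete intersections, which is finitely determined \cite{AS}.

\medskip

Our last result tells, for polynomial maps, how far beyond lines one must look for a gap curve, and how large the image is when there is none.

\begin{theorem}\label{t:poly}
Let $X\subset\bC^N$ be an irreducible algebraic variety through $0$, and let $F:X\to\bC^p$, $p\ge2$, be a dominant polynomial map with $F(0)=0$. Let $\Delta$ be the degree of a general fibre. Let $D$ be the degree of the hypersurface $\overline{F(X\cap L)}$, where $L$ is a general affine subspace of codimension $\dim X-p+1$. Then exactly one of the following holds:
\begin{itemize}
\item[(i)] some branch of an algebraic curve of degree at most $D^{p-1}$ is a gap curve;
\item[(ii)] there is $c>0$ such that, for all small $\e$, the set $F(X_\e)$ contains the ball of radius $c\,\e^{\Delta D^{p-1}}$ centred at $0$.
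\end{itemize}
For fixed $p$, and fixed $\Delta$ in {\rm(ii)}, the bounds $D^{p-1}$ and $\Delta D^{p-1}$ are sharp up to a factor $1+o(1)$ as $D\to\infty$.
\end{theorem}

For a map $\bC^n\to\bC^p$ of degree $d$ one has $D\le d^{p-1}$ and $\Delta\le d^p$. This gives the bounds $d^{(p-1)^2}$ and $d^{p^2-p+1}$, independent of $n$. We do not know whether these last two are sharp in $d$.

\section{The image of a map germ of rank $r$}

\subsection{Distance to the fibres, and bad points}\label{ss:tools}

Complex spaces are reduced and have a countable basis. We take $X$ closed in a ball $B_\rho$, so small that $F$ has rank at most $r$ on every irreducible component of $X$. By the identity principle, condition (c) is unchanged when $\rho$ decreases. Set
\[
\delta(y):=\inf\bigl(\{\rho\}\cup\{|x| \mid x\in X,\ F(x)=y\}\bigr),\qquad
M:=\{x\in X\mid |x|=\delta(F(x))\}.
\]
The function $\delta$ is lower semicontinuous, since for $\e<\rho$ the set $\{\delta\le\e\}=F(X\cap\overline{B_\e})$ is compact. Every non-empty fibre of $F$ meets $M$. The set $M$ is subanalytic in $B_\rho$, because $X\m M$ is the first projection of the semianalytic set $\{(x,x')\mid F(x)=F(x'),\ |x'|<|x|\}$, on whose closure this projection is proper. An irreducible curve germ $C$ is a gap curve if and only if $\delta$ has a positive lower bound on $C\m\{0\}$ near $0$.

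\begin{note}\label{n:facts}
We use the following classical results, where $\pi:V\to T$ is a holomorphic map of complex spaces.
\begin{enumerate}
\item The sets $\{v\mid\dim_v\pi^{-1}(\pi(v))\ge d\}$ are analytic. If $V$ is irreducible and $\pi$ has generic rank $q$, then the fibres have dimension at least $\dim V-q$ at each of their points \cite[Ch.~3]{Fi}.
\item If $V$ is irreducible, $T$ is normal and connected, and $\dim_v\pi^{-1}(\pi(v))\le\dim V-\dim T$, then $\pi$ is open near $v$ \cite[Ch.~3]{Fi}.
\item (Kuhlmann \cite{Ku}; see also \cite[Ch.~5]{Wh}.) Suppose that for every compact $L\subset T$ there is a compact $K\subset V$ with $\pi(K)=L\cap\pi(V)$. Then $\pi(V)$ is analytic in $T$.
\item (Curve Selection Lemma \cite{Hi}.) If $v$ is an accumulation point of a subanalytic set $S$, then there is a real analytic arc $u$ with $u(0)=v$ and $u(\tau)\in S\m\{v\}$ for small $\tau>0$.
\end{enumerate}
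\end{note}

For an arbitrary subset $S$ of a complex space, let $\cdim S$ be the least $d$ such that $S$ is covered by countably many locally closed complex submanifolds of dimension at most $d$, with $\cdim\emptyset=-\infty$. For a countable union this is the supremum of the values on the terms. For an analytic set it is the usual dimension, by Baire's theorem.

\begin{lemma}\label{l:cdim}
Let $d\ge0$.
\begin{enumerate}
\item Let $\pi:V\to T$ be holomorphic, $S'\subset V$ and $S\subset T$. If $\cdim(S'\cap\pi^{-1}(t))\ge d$ for all $t\in S$, then $\cdim S'\ge\cdim S+d$.
\item The union of uncountably many distinct irreducible closed analytic subsets of $V$, each of dimension at least $d$, has $\cdim\ge d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Stratifying by the rank, we cover $S'$ by countably many manifolds $A_i$ of dimension at most $\cdim S'$, such that $\pi_{|A_i}$ has constant rank $q_i$ and $\pi(A_i)$ is a manifold of dimension $q_i$. For $t\in S$, some $A_i$ meets $\pi^{-1}(t)$ in dimension $\dim A_i-q_i\ge d$. So $S$ is covered by those $\pi(A_i)$ for which $q_i\le\cdim S'-d$.

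(2) Suppose the union is covered by countably many manifolds $A_i$ of dimension at most $d$. Then each of our sets has dimension $d$. By Baire's theorem it contains a non-empty open subset of some $d$-dimensional $A_i$, which we may take from a fixed countable basis. Two of our sets then contain the same open subset, hence coincide.
\end{proof}

\begin{definition}
Let $V$ be an irreducible space with a holomorphic map $G:V\to\bC^p$. A point $v\in G^{-1}(0)$ is \emph{good} if $\delta(G(u))\to0$ as $u\to v$, and \emph{bad} otherwise. We write $\Bad(V)$ for the set of bad points, and
\[
c(V):=\dim V-\cdim\Bad(V).
\]
\end{definition}

If $\nu:V'\to V$ is proper and surjective, and $V'$ is endowed with $G\circ\nu$, then $\Bad(V)\subset\nu(\Bad(V'))$. By Lemma \ref{l:cdim}(1) with $d=0$ we get, for such a map between irreducible spaces,
\begin{equation}\label{eq:proper}
\dim V'=\dim V\ \Longrightarrow\ c(V')\le c(V).
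\end{equation}

The plan for (c)$\Rightarrow$(a) is the following. If the image is not well defined, then $c\le r-1$ on some component of $T_1$. Under (c), the number $c$ drops each time we add a factor to the fibred power, and yet it has to stay at least $2$.

\subsection{Proof of Theorem \ref{t:main}, (a)$\Leftrightarrow$(b) and (a)$\Rightarrow$(c)}\label{ss:easy}

Clearly (b) implies (a). Assume (a), and choose $\rho$ such that the germs $(F(X_\e),0)$ coincide for all $\e\le\rho$.

There is a ball $U\subset\bC^p$ centred at $0$ with $F(X)\cap U=F(X_{\rho/2})\cap U$. The map $F:F^{-1}(U)\to U$ satisfies the hypothesis of Note \ref{n:facts}(3), with $K=F^{-1}(L)\cap\overline{B_{\rho/2}}$. So $Y:=F(X)\cap U$ is analytic, which is (b). We have $\cdim F(X)\le r$, and $Y$ contains $r$-dimensional manifolds arbitrarily close to $0$, so $\dim_0Y=r$. If $(X,0)$ is irreducible, then it lies in the inverse image of one irreducible component of $(Y,0)$, which must be all of $(Y,0)$.

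By the choice of $\rho$, we have $\delta(y)\to0$ as $y\to0$ in $F(X)$. Let $t\in G_k^{-1}(0)$, and take $t_i\to t$ with $G_k(t_i)\ne0$. Since $G_k(t_i)\in F(X)$, there are $x_i\to0$ with $F(x_i)=G_k(t_i)$. Hence $(t,0)\in H_k$, which proves (c). \fin

\subsection{Proof of Theorem \ref{t:main}, (c)$\Leftrightarrow$(d)}

This equivalence holds at every level $k$. It follows from the next lemma, applied to the connected components of $T_k$.

\begin{lemma}\label{l:divisor}
Let $T$ be a connected normal space of dimension $m$, and let $G:T\to\bC^p$ be holomorphic and not identically zero. Let $H$ be the closure in $T\times X$ of $\{(t,x)\mid G(t)=F(x)\ne0\}$, and let $W$ be an irreducible component of $G^{-1}(0)$ of dimension $m-1$. There is a proper closed analytic subset $A\subset W$ with the following property. Let $t\in W\m A$, and let $C$ be the image by $G$ of an arc through $t$ not contained in $G^{-1}(0)$.
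\begin{enumerate}
\item If $W\times\{0\}\subset H$, then $t$ is good and $C$ is not a gap curve.
\item If $W\times\{0\}\not\subset H$, then $C$ is a gap curve.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $H$ is analytic, being the union of those irreducible components of the fibre product on which $G$ is not identically zero.

(1) Some irreducible component $V$ of $H$ contains $W\times\{0\}$. Let $\pi:V\to T$ be the projection, and
\[
A:=\{t\in W\mid\dim_{(t,0)}\pi^{-1}(t)>\dim V-m\}.
\]
This set is analytic. If $A=W$, then $\dim\pi^{-1}(W)\ge(m-1)+(\dim V-m+1)=\dim V$, so $G\circ\pi\equiv0$ on $V$, which is excluded. For $t\in W\m A$ the map $\pi$ is open near $(t,0)$, by Note \ref{n:facts}(2). Thus, for every $\e>0$, the set $\pi(V\cap(T\times X_\e))$ is a neighbourhood of $t$ on which $\delta\circ G<\e$. So $t$ is good, and $\delta$ tends to $0$ along $C$.

(2) Put $A:=\{t\in W\mid(t,0)\in H\}$. For $t\in W\m A$, some neighbourhood $U\times X_\e$ of $(t,0)$ misses $H$. Then $\delta\circ G\ge\e$ on $U\m G^{-1}(0)$.
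\end{proof}

\subsection{Limits of fibres}

The next lemma is the source of the drop of $c$. Limits of fibres which stay at different distances from the origin must be different, and so together they fill up one more dimension.

\begin{lemma}\label{l:limit}
Let $V$ be irreducible, and let $\xi:V\to X$, $\pi:V\to T$ and $G:T\to\bC^p$ be holomorphic maps with $F\circ\xi=G\circ\pi$. Assume that the fibres of $\pi$ have dimension at least $d\ge0$ at each of their points. Let $t\in G^{-1}(0)$. If $|\xi|$ takes uncountably many values on $\pi^{-1}(t)\cap\overline{\xi^{-1}(M)}$, then
\[
\cdim\bigl(\Bad(V)\cap\pi^{-1}(t)\bigr)\ge d+1 .
\]
\end{lemma}

\begin{proof}
Let $v\in\pi^{-1}(t)\cap\overline{\xi^{-1}(M)}$ with $\e:=|\xi(v)|>0$. By Lemma \ref{l:cdim}(2), it suffices to find an irreducible closed analytic set $L\subset\Bad(V)\cap\pi^{-1}(t)$ with $\dim L\ge d$ and $\min_L|\xi|=\e$.

We have $\xi(v)\notin M$, since $\delta(0)=0$. The Curve Selection Lemma gives a real analytic arc $u$ in $V$ with $u(0)=v$ and $\xi(u(\tau))\in M$ for small $\tau>0$. It extends holomorphically to a disc $\bD$. Consider the analytic set
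\[
Z:=\{(\tau,w)\in\bD\times V\mid\pi(w)=\pi(u(\tau))\}.
\]
For each small $\tau>0$, choose an irreducible component through $(\tau,u(\tau))$ of the fibre of $Z$ over $\tau$. It has dimension at least $d$. The irreducible components of $Z$ form a locally finite family, so one of them, say $\Gamma$, contains the chosen sets for a sequence $\tau_i\searrow0$. Then $(0,v)\in\Gamma$. The function $\tau$ is not constant on $\Gamma$. It is therefore open, and its fibres have pure dimension $\dim\Gamma-1\ge d$. Let $\{0\}\times L$ be an irreducible component through $(0,v)$ of its fibre over $0$.

Let $w\in L$. By openness, $w$ is a limit of points $w_i$ with $(\tau_i,w_i)\in\Gamma$. These satisfy $F(\xi(w_i))=F(\xi(u(\tau_i)))$, and hence
\[
|\xi(w_i)|\ \ge\ \delta(F(\xi(w_i)))\ =\ |\xi(u(\tau_i))|\ \longrightarrow\ \e .
\]
So $w$ is bad and $|\xi(w)|\ge\e$, with equality for $w=v$.
\end{proof}

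\begin{proposition}\label{p:start}
If $F$ does not have a well defined local image, then $c(X')\le r-1$ for some irreducible component $X'$ of $X$.
\end{proposition}

\begin{proof}
There are arbitrarily small $0<\e'<\e$ such that the germs at $0$ of $F(X_{\e'})$ and $F(X_\e)$ differ. For such a pair there are $y_i\to0$ with $\e'\le\delta(y_i)<\e$. Points of $M\cap F^{-1}(y_i)$ accumulate at some $x\in\overline M\cap F^{-1}(0)$ with $\e'\le|x|\le\e$. So $0$ is an accumulation point of the subanalytic set $\overline M\cap F^{-1}(0)$. By the Curve Selection Lemma, the norm takes uncountably many values on this set, and hence on $\overline{M\cap X'}\cap F^{-1}(0)$ for some component $X'$.

Let $r'\le r$ be the generic rank of $F_{|X'}$. Lemma \ref{l:limit}, with $V=X'$, $\pi=F$, $G=\mathrm{id}$ and $d=\dim X'-r'$, gives $\cdim\Bad(X')\ge\dim X'-r'+1$.
\end{proof}

Call an irreducible component of $H_k$ \emph{dominant} if its projection to $T_k$ has an interior point.

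\begin{lemma}\label{l:next}
\begin{enumerate}
\item The normalisation of a dominant component of $H_k$ is a connected component of $T_{k+1}$, compatibly with the maps to $\bC^p$.
\item If $G_{k+1}^{-1}(0)\times\{0\}\subset H_{k+1}$, then $G_k^{-1}(0)\times\{0\}\subset H_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Regard $P_{k+1}$ as a subset of $P_k\times X$. The finite map $T_k\times X\to P_k\times X$ sends $H_k$ onto $P_{k+1}$, and is an isomorphism over $\Reg P_k\times X$. A dominant component meets the inverse image of this open set. It is therefore mapped finitely and bimeromorphically onto an irreducible component of $P_{k+1}$.

(2) Let $T$ be a connected component of $T_k$, and let $x_1:T\to X$ be the first component of $\sigma_k$. The graph of $x_1$ lies in $H_k$, hence in an irreducible component which projects onto $T$. By (1) there are a connected component $T'$ of $T_{k+1}$ and a surjection $q:T'\to T$ with $G_k\circ q=G_{k+1}$. The map $q\times\mathrm{id}$ sends $H_{k+1}\cap(T'\times X)$ into $H_k$, and the claim follows.
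\end{proof}

\begin{proposition}\label{p:step}
Let $T$ be a connected component of $T_k$ which has bad points, and assume that the good points are dense in $T\cap G_k^{-1}(0)$. Then $c(T')\le c(T)-1$ for some connected component $T'$ of $T_{k+1}$.
\end{proposition}

\begin{proof}
Put $m:=\dim T$ and $\phi:=\delta\circ G_k$. Let $V$ run through the countably many irreducible components of $H_k\cap(T\times X)$, with projections $\pi_V:V\to T$ and $\xi_V:V\to X$. Set
\[
\Sigma:=\Sing T\ \cup\ \bigl(T\cap G_k^{-1}(0)\bigr)\ \cup\ \bigcup_V\{s\in T\mid\dim\pi_V^{-1}(s)>\dim V-m\}.
\]
By Lemma \ref{l:cdim}(1), $\cdim\Sigma\le m-1$.

\smallskip
\noindent\textbf{Step 1:} \emph{$\phi$ is continuous on $T\m\Sigma$.}

Let $s\notin\Sigma$, and let $x\in M$ with $F(x)=G_k(s)$. Then $(s,x)$ lies on some $V$. By Note \ref{n:facts}(2), $\pi_V$ is open near $(s,x)$. Hence $V$ is dominant, and $\phi$ is upper semicontinuous at $s$. We already know that $\phi$ is lower semicontinuous.

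\smallskip
\noindent\textbf{Step 2:} \emph{if $t\in\Bad(T)$ and $0<\e<\limsup_{s\to t}\phi(s)$, then $t$ is a limit of points of $T\m\Sigma$ at which $\phi=\e$.}

Let $U$ be a connected open neighbourhood of $t$. As $T$ is normal, $U\m\Sing T$ is a connected manifold of real dimension $2m$. In it, $\Sigma$ is covered by countably many manifolds of real dimension at most $2m-2$. It follows that $U\m\Sigma$ is dense in $U$. It is also connected: in a coordinate ball, two points outside $\Sigma$ are joined to almost every third point by segments which avoid $\Sigma$.

The set $U\cap\{\phi>\e\}$ is open and non-empty. The set $U\cap\{\phi<\e\}$ has interior points, because $U$ contains a good point. So both sets meet $U\m\Sigma$, and by Step 1 the function $\phi$ takes the value $\e$ on $U\m\Sigma$.

\smallskip
\noindent\textbf{Step 3:} \emph{counting dimensions.}

For $t$ and $\e$ as in Step 2, take $s_i\to t$ outside $\Sigma$ with $\phi(s_i)=\e$, and $x_i\in M$ with $F(x_i)=G_k(s_i)$. Then $|x_i|=\e<\rho$, and by Step 1 the points $(s_i,x_i)$ lie on dominant components. Passing to a subsequence, they converge and lie on a single dominant component $V$. So $|\xi_V|$ takes the value $\e$ on $\pi_V^{-1}(t)\cap\overline{\xi_V^{-1}(M)}$.

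For each $t\in\Bad(T)$, some dominant $V$ occurs for uncountably many $\e$. Since there are only countably many $V$, one of them serves in this way for all $t$ in a subset $S\subset\Bad(T)$ with $\cdim S=\cdim\Bad(T)$. Lemma \ref{l:limit} with $d=\dim V-m$, followed by Lemma \ref{l:cdim}(1), gives
\[
\cdim\Bad(V)\ \ge\ \cdim\Bad(T)+\dim V-m+1 .
\]
This means that $c(V)\le c(T)-1$. We conclude by Lemma \ref{l:next}(1) and \eqref{eq:proper}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}, (c)$\Rightarrow$(a)}

Assume (c). Since $\sigma_k$ is proper, we may decrease $\rho$ so that $G_k^{-1}(0)\times\{0\}\subset H_k$. We keep this $\rho$ from now on. By Lemma \ref{l:next}(2), the same inclusion holds at every level $l\le k$. By Lemma \ref{l:divisor}(1), the bad points of $T_l$ lie in a nowhere dense analytic subset of the hypersurface $G_l^{-1}(0)$. So the good points are dense in $G_l^{-1}(0)$, and
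\begin{equation}\label{eq:two}
c(T)\ge2\quad\text{for every connected component $T$ of $T_l$, $\ 1\le l\le k$.}
\end{equation}

Suppose that (a) fails, and let $X'$ be given by Proposition \ref{p:start}. The map $F$ is not identically zero on $X'$, since $X'$ has bad points. So some component of $T_1$ is a proper modification of $X'$, and it satisfies $c\le r-1$ by \eqref{eq:proper}. Applying Proposition \ref{p:step} $k-1$ times, we find a component $T$ of $T_k$ with $c(T)\le r-k\le1$. This contradicts \eqref{eq:two}. \fin

\subsection{Examples where the criterion cannot be simplified}

The first example proves the last assertion of Theorem \ref{t:main}.

\begin{example}\label{ex:level}
Let $r\ge3$, and let $F:(\bC^r,0)\to(\bC^r,0)$ be given by
\[
F(a,b,z_1,\dots,z_{r-2})=\Bigl(b^2-\sum_{i=1}^{r-2}a^iz_i,\ z_1,\dots,z_{r-2},\ ab\Bigr).
\]
Denote the coordinates of the target by $(y_0,\dots,y_{r-2},w)$. The rank is $r$, the fibre $F^{-1}(0)$ is the $a$-axis, and the $w$-axis is a gap curve. By the equivalence of (a) and (b), the local image is not well defined.

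\emph{Every gap curve is tangent to the $w$-axis.} Indeed, let $(y(\tau),w(\tau))$ parametrise a curve which is not tangent to it, so that $\nu:=\min_i\ord y_i\le\ord w$. As $\tau\to0$, the polynomial in $a$
\[
\tau^{-\nu}\Bigl(a^2\sum_{i=0}^{r-2}y_i(\tau)a^i-w(\tau)^2\Bigr)
\]
tends to a non-zero polynomial which vanishes at $a=0$. It thus has a root $a(\tau)\to0$. Choose $b$ with $b^2=\sum y_ia^i$, the sign being such that $ab=w$. Then $(a,b,y_1,\dots,y_{r-2})$ tends to $0$ and is mapped to $(y,w)$.

Now let $k\le r-2$. The $k$-fold fibred power is defined in $\bC^{kr}$ by $(k-1)r$ equations, so its components have dimension at least $r$. Hence $\dim E_j\ge r-1>k$. The map $E_j\to F^{-1}(0)^k\times\bP^{r-1}$ is finite and $\dim F^{-1}(0)^k=k$, so the map $E_j\to\bP^{r-1}$ is not constant. Its value at the point chosen in Definition \ref{d:test} is the tangent direction of $C_j$. So no test curve of level $k$ is tangent to the $w$-axis. Therefore (d), and with it (c), holds at level $k$.
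\end{example}

Without normalisation, condition (c) would read: $(t,0)\in P_{k+1}$ for every $t\in P_k$ lying over $0\in\bC^p$. This does not imply (a), even if it is required at all levels.

\begin{example}\label{ex:normal}
Let $F:(\bC^3,0)\to(\bC^3,0)$ be given by
\[
F(a,b,z)=(b^5-a^7b^2z-a^{10}z^2,\ z,\ ab)=:(y,z,w).
\]
With $s=a^5$ we have
\begin{equation}\label{eq:cubic}
sy+s^2zw^2+s^3z^2=w^5 .
\end{equation}
Conversely, if $w\neq0$ and $s=a^5$ is a root of \eqref{eq:cubic}, then $(a,w/a,z)$ lies in the fibre over $(y,z,w)$, and $(w/a)^5=y+szw^2+s^2z^2$. The rank is $3$ and the $w$-axis is a gap curve, so (a) fails.

Let $t\in P_k$ lie over $0$. Its components in $X^k$ are points $(a_i,0,0)$. Choose an arc in $P_k$ through $t$ whose image $C$ in the target is a curve. If $C$ is not a gap curve, then $(t,0)\in P_{k+1}$. Suppose that $C$ is a gap curve. Then $w\not\equiv0$ on $C$, since otherwise we could take $a=0$ and $b^5=y$. Moreover, no root of \eqref{eq:cubic} tends to $0$ along $C$. So $y$, $zw^2$ and $z^2$ have order at least $5\ord w$. It follows that $\ord z\ge3\ord w$, that $C$ is tangent to the $w$-axis, and that $\ord z^2>5\ord w$. Dividing \eqref{eq:cubic} by $w^5$ and passing to the limit, we see that the numbers $a_i^5$ take at most two values $s_1,s_2$.

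It remains to show that $(t,0)\in P_{k+1}$ whenever $t$ has this form and its direction is the $w$-axis. Since $P_{k+1}$ is closed, we may assume $s_1+s_2\ne0$. Put $\lambda:=-1/(s_1+s_2)$. The arc $(y,z,w)=(\lambda^2s_1s_2\tau^4,\lambda\tau^2,\tau)$ is tangent to the $w$-axis, and along it the three roots of \eqref{eq:cubic} tend to $0$, $s_1$, $s_2$. So the origin and all the points $(a_i,0,0)$ are simultaneous limits of points of the fibres over this arc, as required.
\end{example}

\section{The image of $(f,g)$ and finite determinacy}

\subsection{Proof of Theorem \ref{t:plane}(i)}

Take for $X$ a small ball, in which the $(n-1)$-dimensional components of $F^{-1}(0)$ are the $Z(h_j)$. We apply Lemma \ref{l:divisor} with $T=X$ and $G=F$.

The curve $Z(\varphi_j)$ is a gap curve if and only if $Z(\varphi_j(f,g))\subset F^{-1}(0)$ as germs. The set $F^{-1}(0)\m Z(h)$ has dimension at most $n-2$, so this amounts to $Z(\varphi_j(f,g))\subset Z(h)$. By the Nullstellensatz, it says that $\varphi_j(f,g)$ divides a power of $h$. Lemma \ref{l:divisor} now shows that (2) and (3) are equivalent.

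The implication (1)$\Rightarrow$(2) is proved as in \S\ref{ss:easy}. If (2) holds, then $\cdim\Bad(X)\le n-2$ by Lemma \ref{l:divisor}(1). Thus $c(X)\ge2>r-1$, and Proposition \ref{p:start} gives (1). The description of the image, which is due to \cite{JT1}, is contained in Theorem \ref{t:main}. \fin

\subsection{Proof of Theorem \ref{t:plane}(ii)}

Let $F=(f,g)$ be locally open, hence of rank $2$. The set $Q$ of points at which the fibre has dimension at least $n-1$ is a proper analytic subset. Through each of its points passes a hypersurface germ which is contained in a fibre, and hence in $Q$. So $F$ is constant on each irreducible component of $Q$, and $Q\subset F^{-1}(0)$ near $0$. The positive part of (ii) is therefore a special case of the next result. The negative part is Example \ref{ex:jet}.

\begin{proposition}\label{p:jet}
Let $F:(\bC^n,0)\to(\bC^p,0)$ be locally open. Assume that, near $0$, the fibres over the points $y\ne0$ have dimension $n-p$. Then there is $\ell$ such that every germ with the same $\ell$-jet as $F$ is locally open.
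\end{proposition}

\begin{proof}
We may assume that $F$ is holomorphic near $\overline{B_\rho}$. The functions defined below are then globally subanalytic. We use the fact that a positive globally subanalytic function on an interval $]0,\eta[$ is asymptotic at $0$ to a constant times a rational power \cite{DM}.

As $\sup_{|y|=\tau}\delta(y)$ tends to $0$ with $\tau$, there is a rational $a>0$ such that $\delta(y)<|y|^a$ for all small $y\ne0$. Say that $\mu\in\,]0,1]$ is \emph{admissible} for $y$ if there is an affine map $\lambda:\bC^p\to\bC^n$ such that
\[
\lambda(\overline{B_1})\subset B_{|y|^a},\qquad |F(\lambda(0))-y|<\mu,\qquad |F(\lambda(z))-y|>3\mu\ \text{ for }|z|=1 .
\]
Admissible numbers exist for every small $y\ne0$. Indeed, take $x\in F^{-1}(y)$ with $|x|<|y|^a$, and a small ball centred at $x$ in a $p$-plane whose intersection with the fibre is isolated at $x$.

Admissibility is an open condition on $y$. So the supremum of the admissible numbers is a positive lower semicontinuous function of $y$, and has a positive minimum on each small sphere $|y|=\tau$. Hence there is $b>0$ such that every small $y\neq0$ has an admissible $\mu>|y|^b$.

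Let $a\ell>b$, and let $\widetilde F$ have the same $\ell$-jet as $F$. For small $y\ne0$ we have $|\widetilde F-F|<|y|^b<\mu$ on $B_{|y|^a}$. The map $\Phi:=\widetilde F\circ\lambda-y$ then satisfies $|\Phi(0)|<2\mu$, and $|\Phi|>2\mu$ on the unit sphere. So $\Phi$ is a proper map from the non-empty open set $B_1\cap\Phi^{-1}(B_{2\mu})\subset\bC^p$ to $B_{2\mu}\subset\bC^p$. Such a map is finite, and hence onto. Thus $\Phi$ has a zero, i.e. $y\in\widetilde F(B_{|y|^a})$.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:jet}
On $\bC^5$ with coordinates $(z,x_1,x_2,a_1,a_2)$, put $w:=a_1x_1+a_2x_2$ and
\[
F:=(zx_1,\ zx_2,\ w).
\]
This germ is locally open. Given $y\in\bC^3\m\{0\}$, choose $x=(x_1,x_2)$ with $|x|=|y|^{1/2}$ and $(y_1,y_2)\in\bC x$. Then $F=y$ has a solution with this $x$ and with $|z|,|a|\le|y|^{1/2}$.

For $\ell\ge1$, the germ
\[
F_\ell:=(zx_1-a_2w^\ell,\ zx_2+a_1w^\ell,\ w)
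\]
has the same $2\ell$-jet as $F$, and has rank $3$. Its first two components $f_1,f_2$ satisfy $x_1f_2-x_2f_1=w^{\ell+1}$, so the third coordinate axis is a gap curve. Hence $F_\ell$ is not locally open, and by Theorem \ref{t:main} its local image is not even well defined. The product with the identity of $\bC^{p-3}$ gives an example for every $p\ge3$.
\end{example}

\begin{example}
Here is how the criterion handles the two germs of \cite[\S3]{JT1} which escape the test by lines given there. We write $(u,v)$ for the coordinates of the target, and $c\ne0$ is a general small constant.

For $(f,g)=(xy,\,x^2y^2+y^3)$ we have $h=y$. The arc $(c,\tau)$ gives $\varphi=v-u^2-u^3/c^3$, and $\varphi(f,g)=h^3(1-x^3/c^3)$ divides $h^3$. The local image is not well defined.

For $(f,g)=(xh,\,yh^2)$ with $h=x^4+y$, the arc $(c,\tau-c^4)$ gives $\varphi=v+c^2u^2-u^3/c^3$. Here $\varphi(f,g)=h^2(y+c^2x^2-x^3h/c^3)$ divides no power of $h$. The germ is locally open.
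\end{example}

\section{When is a polynomial map locally open?}

\subsection{Proof of Theorem \ref{t:poly}}

The two alternatives clearly exclude each other. We measure the distance from $0$ to a fibre by means of its Chow form, a method familiar from effective \L ojasiewicz inequalities, see e.g. \cite{Br}. For Chow forms and Chow varieties we refer to \cite[Ch.~3 and 4]{GKZ}. The letter $K$ denotes various positive constants.

\smallskip
\noindent\textbf{Step 1:} \emph{the Chow form of the fibres.}

Put $e:=\dim X-p$. Let $u=(u_0,\dots,u_e)$ denote a tuple of affine-linear functions on $\bC^N$. The incidence variety $\{(x,u)\mid x\in X,\ u(x)=0\}$ is irreducible. Consider its image by $(x,u)\mapsto(F(x),u)$. Over a general $y$, this image is dense in the Chow hypersurface of $\overline{F^{-1}(y)}\subset\bP^N$. So its closure is an irreducible hypersurface $R(y,u)=0$. The polynomial $R$ depends on $y$, because distinct fibres are disjoint.

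Since $R$ is irreducible, its general specialisations in $y$ or in $u$ are reduced. Thus there is a non-empty Zariski open set $\Omega\subset\bC^p\m\{0\}$ such that, for $y\in\Omega$, the polynomial $R(y):=R(y,\cdot)$ is the Chow form of $\overline{F^{-1}(y)}$, an $e$-cycle of degree $\Delta$. Likewise, for general $u$, the polynomial $R(\cdot,u)$ is a reduced equation of $\overline{F(X\cap\{u=0\})}$. So the coefficients of $R(y)$ have degree at most $D$ in $y$.

Write the Chow form of an $e$-cycle $Z$ of degree $\Delta$ as $S=S_0+\dots+S_\Delta$, where $S_j$ is homogeneous of degree $j$ in the constant terms of $u_0,\dots,u_e$. We denote by $|S_j|$ the norm of the vector of coefficients. We have $S_0=0$ if and only if $0$ lies in the support of $Z$. The cycles whose support misses $B_1$ form a compact subset of the Chow variety, so $|S_j|\le K|S_0|$ for all of them. The cycle $\eta^{-1}Z$ has Chow form $\sum\eta^jS_j$. Taking for $\eta$ the distance from $0$ to $F^{-1}(y)$, we get
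\begin{equation}\label{eq:dist}
\dist(0,F^{-1}(y))^j\,|R_j(y)|\le K|R_0(y)|\qquad(y\in\Omega,\ 1\le j\le\Delta).
\end{equation}

\smallskip
\noindent\textbf{Step 2:} \emph{curves of bounded degree.}

Let $\bP$ be the projective space which contains the Chow variety. Let $T$ be the normalisation of the closure in $\bC^p\times\bP^{p-1}\times\bP$ of the graph of $\Omega\ni y\mapsto([y],[R(y)])$. The projection $\sigma:T\to\bC^p$ is proper, and is an isomorphism over $\Omega$. The fibre $\sigma^{-1}(0)$ is locally defined by one of the coordinates $y_l$. Its irreducible components $W_i$ are projective of dimension $p-1$, and map finitely to $\bP^{p-1}\times\bP$.

We claim that \emph{every non-empty Zariski open subset of $W_i$ meets an irreducible curve $\Gamma\subset T$ such that $\Gamma\cap\sigma^{-1}(\Omega)\neq\emptyset$ and $\deg\sigma(\Gamma)\le D^{p-1}$.}

Let $\theta_1,\theta_2$ be the pull-backs of the two hyperplane classes. Their sum is ample on $W_i$, so $\theta_1^a\theta_2^b\cdot W_i>0$ for some $a,b$ with $a+b=p-1$. Cut $T$ by the pull-backs of $a$ general hyperplanes of $\bP^{p-1}$ and of $b$ general hyperplanes of $\bP$. These linear systems have no base points. So the result is a curve which meets $W_i$, does so only inside the given open subset, and has finitely many points outside $\sigma^{-1}(\Omega)$. Let $\Gamma$ be one of its components which meets $W_i$. Then $\sigma(\Gamma)$ is an irreducible component of an intersection of $a$ hyperplanes and $b$ hypersurfaces of degree at most $D$. B\'ezout's inequality proves the claim.

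Let $m_i$ be the least order of vanishing of $y_1,\dots,y_p$ along $W_i$. Take $\Gamma$ through a point of $W_i$ at which $T$ and $\sigma^{-1}(0)$ are smooth. Since $\Gamma\to\sigma(\Gamma)$ is birational, the multiplicity of $\sigma(\Gamma)$ at $0$ is at least $m_i$. Therefore
\begin{equation}\label{eq:mult}
m_i\le D^{p-1}.
\end{equation}

\smallskip
\noindent\textbf{Step 3:} \emph{the alternative.}

The function $\psi:=|R_0|/|R|$ on $\Omega$ extends continuously to $T$. Locally on $T$ it is comparable to the norm of a vector $\chi$ of holomorphic functions, namely the coefficients of $R_0$ divided by a suitable coefficient of $R$.

Suppose that $\psi$ is not identically zero on some $W_i$. Step 2 gives a curve $\Gamma$ through a point $t\in W_i$ with $\psi(t)\ne0$. Along a branch of $\Gamma$ at $t$, the cycles $\overline{F^{-1}(y)}$ converge to a cycle which does not pass through $0$. They therefore avoid a fixed ball centred at $0$. So the image of this branch is a gap curve, and (i) holds.

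Suppose now that $\psi$ vanishes on all the $W_i$. Let $y_l$ be a local generator of the ideal $(y_1,\dots,y_p)$ on $T$. By \eqref{eq:mult} and the normality of $T$, the $D^{p-1}$-th power of each entry of $\chi$ is divisible by $y_l$. Since $\sigma$ is proper, we get $\psi(y)\le K|y|^{1/D^{p-1}}$ for small $y\in\Omega$. In particular $\psi(y)$ is small, so $|R(y)|\le K|R_j(y)|$ for some $j\ge1$ depending on $y$. Then \eqref{eq:dist} yields
\[
\dist(0,F^{-1}(y))\le K|y|^{1/(\Delta D^{p-1})} .
\]
As $\Omega$ is dense and $X$ is closed, this inequality holds for all small $y$, which is (ii). The sharpness of the bounds is shown in the two examples below. \fin

\subsection{Examples where the bounds are asymptotically attained}

We use a chain of binomials modelled on the extremal examples for the effective Nullstellensatz, see \cite{Ko}. For an integer $q\ge2$, put
\begin{gather*}
Q_0=y_{p-1}y_p^{q+1},\qquad Q_1=y_1^q-y_p^{q+1},\qquad Q_p=y_p^{q+2},\\
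Q_i=y_i^q-y_{i-1}y_p^{q-1}\quad(2\le i\le p-1).
\end{gather*}
The polynomials $Q_1,\dots,Q_{p-1}$ vanish on the arc $\gamma$ given by
\[
y_p=\tau^{q^{p-1}},\qquad y_i=\tau^{q^{p-1}+q^{p-1-i}}\quad(1\le i\le p-1).
\]
Conversely, consider an arc through $0$ on which $Q_0\not\equiv0$ and $\ord Q_i\ge\ord Q_0$ for $1\le i\le p-1$. Put $\nu:=\ord y_p$. These $Q_i$ have order greater than $(q+1)\nu$, so their two terms must cancel to leading order. By induction on $i$ we get
\begin{equation}\label{eq:orders}
\ord y_i=(1+q^{-i})\,\nu\qquad(1\le i\le p-1).
\end{equation}

In both examples, $X$ is a hypersurface in a space with coordinates $(y,s)$, and $F$ is the projection to $y\in\bC^p$. Hence $D\le\deg X$.

\begin{example}
Let $X=\{s_1Q_1+\dots+s_{p-1}Q_{p-1}=Q_0\}$. It is irreducible since $Q_0$ and $Q_1$ are coprime, and $D\le q+2$. The image of $\gamma$ is a gap curve.

If $Q_0\equiv0$ on a curve, then the curve lifts to $X$ with $s=0$. If $\ord Q_i<\ord Q_0$ for some $i$, then it lifts with $s_i=Q_0/Q_i\to0$ and the other $s_l$ zero. So every gap curve satisfies \eqref{eq:orders}. Its multiplicity $\nu$ is then divisible by $q^{p-1}$. Hence any algebraic curve which has a gap curve as a branch has degree at least $q^{p-1}\ge(D-2)^{p-1}$.
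\end{example}

\begin{example}
Let $X=\{s_1^\Delta Q_1+\dots+s_p^\Delta Q_p=Q_0\}$. Its equation is primitive as a polynomial in $s$, and defines over $\bC(y)$ a Fermat hypersurface in $p\ge2$ variables. So $X$ is irreducible. The general fibre has degree $\Delta$, and $D\le q+2+\Delta$.

As in the preceding example, now with $s_i=(Q_0/Q_i)^{1/\Delta}$, a gap curve would satisfy $Q_0\not\equiv0$ and $\ord Q_i\ge\ord Q_0$ for $1\le i\le p$. But then \eqref{eq:orders} gives $\ord Q_p<\ord Q_0$. So there is no gap curve, and (ii) holds.

Over $\gamma(\tau)$, $\tau\neq0$, every point of the fibre has $|s_p|=|\tau|^{1/\Delta}$, while $|\gamma(\tau)|$ is comparable to $|\tau|^{q^{p-1}}$. So the exponent in (ii) cannot be smaller than $\Delta q^{p-1}$. For large $q$, this is at least $\Delta(D-2-\Delta)^{p-1}$.
\end{example}

In both examples $D\to\infty$ with $q$, by the upper bounds already proved. This completes the proof of Theorem \ref{t:poly}.

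\end{document}
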